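# Which powers of a mixing operator can be disjoint hypercyclic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which collections of tuples $(T^{a_1},\dots,T^{a_r})$ can be the disjoint hypercyclic ones, for a mixing operator $T$ and for a chaotic operator $T$ on $\ell^p$ or $c_0$. In particular, there is an invertible, mixing and chaotic Hilbert space operator no two of whose powers are disjoint hypercyclic. When the collection for a chaotic operator is described by finitely many excluded patterns, the operator can also be made frequently hypercyclic. This answers a question of Martin and Puig. Some such restriction is necessary: every frequently hypercyclic operator has two disjoint hypercyclic powers.

## 1. Introduction

Operators are bounded and act on separable Banach spaces, real or complex. A tuple $(T_1,\dots,T_r)$ is *d-hypercyclic* if $\{(T_1^nx,\dots,T_r^nx):n\ge0\}$ is dense in $X^r$ for some $x$. It is *d-transitive* if, for all nonempty open sets $U_0,\dots,U_r$,
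$$U_0\cap T_1^{-n}U_1\cap\dots\cap T_r^{-n}U_r\neq\emptyset$$
for some $n\ge1$. It is *d-mixing* if this holds for all large $n$. For $r=1$ these notions are hypercyclicity, transitivity and mixing.

An operator is *chaotic* if it is hypercyclic and has dense periodic points. It is *frequently hypercyclic* if some orbit visits every nonempty open set along a set of times of positive lower density.

### Previous results

- Bès, Martin, Peris and Shkarin [BMPS] constructed a mixing Hilbert space operator $T$ such that $(T,T^2)$ is not d-mixing. They asked whether $(T,T^2)$ can even fail to be d-transitive for a mixing $T$.
- The main theorem of Puig [P, Theorem 1.6] states that there is a mixing and chaotic $T$ on $\ell^2$ such that $(T,T^2)$ is not d-transitive. To my knowledge this is the strongest previous statement of its kind.
- Martin and Puig [MP, Question 2.7] asked whether $(T,T^2)$ can fail to be d-transitive for a frequently hypercyclic $T$. I know of no previous answer.
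- In the opposite direction, Cardeccia [C] proved that d-hypercyclicity of $(T^j)_{j\in J}$ forces $T$ to be weakly mixing exactly when $J\cup\{0\}$ is not a Sidon set.

We do not use Puig's theorem. In fact, Section 7 shows that the operator used in [P] does have a d-transitive pair $(T,T^2)$, so the proof given there is incorrect. The statement itself is true, and is a special case of Corollary B below.

### New results

A *pattern* is a nonempty finite subset of $\mathbb Z$. It is *normalized* if its minimum is $0$. For a pattern $A$ and nonempty open sets $\mathbf U=(U_a)_{a\in A}$, put
$$R_A(\mathbf U)=\Big\{n\ge1:\ \bigcap_{a\in A}T^{-(a-\min A)n}U_a\ne\emptyset\Big\}.$$
Call $T$ *$A$-transitive* if these sets are always nonempty, and *$A$-mixing* if they are always cofinite. Let
$$\mathcal D(T)=\{A:\ T\text{ is $A$-transitive}\}.$$
For $A=\{0<a_1<\dots<a_r\}$, the two properties say that $(T^{a_1},\dots,T^{a_r})$ is d-transitive, respectively d-mixing. For powers of one operator, d-transitivity is equivalent to d-hypercyclicity (Lemma 1).

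Write $A\preceq B$ if $\rho A+\sigma\subseteq B$ for some rationals $\rho>0$ and $\sigma$. A family $\mathcal A$ of patterns is

- *admissible* if $\{0,1\}\in\mathcal A$, and $A\preceq B\in\mathcal A$ implies $A\in\mathcal A$;
- *symmetric* if $A\in\mathcal A$ implies $-A\in\mathcal A$;
- *finitely based* if $\mathcal A=\{B:\ A\not\preceq B\text{ for all }A\in\mathcal F\}$ for some finite set $\mathcal F$ of patterns.

**Theorem A.** *Let $X$ be $\ell^p$ $(1\le p<\infty)$ or $c_0$, and let $\mathcal A$ be a family of patterns.*

*(a) $\mathcal A=\mathcal D(T)$ for some mixing operator $T$ on $X$ if and only if $\mathcal A$ is admissible.*

*(b) $\mathcal A=\mathcal D(T)$ for some chaotic operator $T$ on $X$ if and only if $\mathcal A$ is admissible and symmetric.*

*(c) Suppose that $\mathcal A$ is finitely based. Then $\mathcal A=\mathcal D(T)$ for some frequently hypercyclic operator $T$ on $X$ if and only if $\mathcal A$ is admissible and symmetric.*

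*In each case $T$ can be chosen invertible and $A$-mixing for every $A\in\mathcal A$, so in particular mixing. In (c) it can be chosen chaotic as well.*

**Corollary B.** *The following hold on each of these spaces, in particular on $\ell^2$.*

1. *There is an invertible, mixing and chaotic $T$ such that $(T^a,T^b)$ is not d-hypercyclic for any $1\le a<b$.*
2. *For each $r\ge1$ there is an invertible, mixing, chaotic and frequently hypercyclic $T$ such that any $r$ distinct positive powers of $T$ are d-mixing, but $(T,\dots,T^{r+1})$ is not d-hypercyclic.*
3. *For each $K\ge2$ there is an invertible, mixing, chaotic and frequently hypercyclic $T$ such that no two of $T,\dots,T^K$ are d-hypercyclic.*
4. *For each $\Lambda\subseteq\mathbb Q\cap(0,1)$ there is a mixing $T$ such that, for $1\le a<b$, the pair $(T^a,T^b)$ is d-hypercyclic exactly when $a/b\in\Lambda$. One can take $T$ chaotic if and only if $\Lambda=1-\Lambda$.*

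*Proof.* For (1), let $\mathcal A$ consist of the patterns with at most two points. For (2), take $\mathcal F=\{\{0,\dots,r+1\}\}$. For (3), let $\mathcal F$ consist of all three-point subsets of $\{0,\dots,K\}$. For (4), take the patterns with at most two points together with the triples $\{s<t<u\}$ for which $(t-s)/(u-s)\in\Lambda$. ∎

Part (2) with $r=1$ answers the question of Martin and Puig. The next theorem shows that one cannot take $K=\infty$ in (3). Hence the finiteness hypothesis in Theorem A(c) cannot be dropped.

**Theorem C.** *Let $T$ be a frequently hypercyclic operator on a Banach space. There is $K$ such that every set of $K$ integers has a three-point subset in $\mathcal D(T)$. In particular, $(T^a,T^b)$ is d-hypercyclic for some $1\le a<b<K$.*

We do not characterize the families $\mathcal D(T)$ of frequently hypercyclic operators beyond the finitely based case.

Our operators are built from weighted cycles, each feeding into earlier ones. This architecture comes from the C-type operators of Menet [M] and Grivaux, Matheron and Menet [GMM]. The new ingredients are weights that are small only near a dilate of a prescribed pattern, and an estimate (Lemmas 3 and 4) showing that such blocks cannot combine to produce an excluded pattern.

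## 2. The necessary conditions

**Lemma 1.** *Let $A$ be normalized with $|A|\ge2$. Then $A\in\mathcal D(T)$ if and only if $(T^a)_{a\in A\setminus\{0\}}$ is d-hypercyclic. If $T$ is hypercyclic, then $\mathcal D(T)$ is admissible.*

*Proof.* The first assertion is known [C], and we recall the argument. A tuple is d-transitive if and only if it has a dense set of d-hypercyclic vectors [BP, Proposition 2.3]. If $x$ is d-hypercyclic for some powers of $T$, then $x$ is hypercyclic for $T$, and $T$ has dense range. So every $T^jx$ is d-hypercyclic for the same powers, and these vectors are dense.

Ansari's theorem [A] says that an operator and any positive power of it have the same hypercyclic vectors. Applied to $\bigoplus_{a\in A\setminus\{0\}}T^a$, it shows that $A\in\mathcal D(T)$ if and only if $kA\in\mathcal D(T)$, for each integer $k\ge1$.

The family $\mathcal D(T)$ contains all singletons and is invariant under translation. It is closed under passing to nonempty subsets: take $U_a=X$ at the omitted points. After clearing denominators, we conclude that $A\preceq B\in\mathcal D(T)$ implies $A\in\mathcal D(T)$. Finally, $\{0,1\}\in\mathcal D(T)$ when $T$ is hypercyclic. ∎

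A set of positive integers is *syndetic* if it is infinite and has bounded gaps. We use the following form of Furstenberg's multiple recurrence theorem ([F]; see also [FK]):

> If $E\subseteq\mathbb N$ has positive upper density and $D\ge1$, then the set of $m\ge 1$ for which $E$ contains a progression $t,t+m,\dots,t+Dm$ is syndetic.

Multiple recurrence was applied to operators in [CP] and [P]. The syndeticity assertion below is essentially [P, Theorem 1.5].

**Lemma 2.** *Let $T$ be chaotic or frequently hypercyclic, and suppose that $R_A(\mathbf U)\neq\emptyset$. Then $R_A(\mathbf U)$ is syndetic. Moreover $R_{-A}(\mathbf U')\ne\emptyset$, where $U'_{-a}=U_a$. In particular, $\mathcal D(T)$ is symmetric.*

*Proof.* Assume that $A$ is normalized and put $D=\max A$. Fix $n\in R_A(\mathbf U)$ and let $U=\bigcap_aT^{-an}U_a$, a nonempty open set. The set
$$Z=\{m\ge1:\ \text{there is $y$ with }T^{im}y\in U\text{ for }0\le i\le D\}$$
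is syndetic. Indeed, in the chaotic case $U$ contains a periodic point. In the frequently hypercyclic case, apply the quoted theorem to the set of times at which a frequently hypercyclic orbit visits $U$.

Let $m\in Z$, with witness $y$. Then $T^{a(m+n)}y\in U_a$ for all $a\in A$. Hence $n+Z\subseteq R_A(\mathbf U)$.

Also,
$$T^{(D-a)(m-n)}(T^{Dn}y)=T^{an}T^{(D-a)m}y\in U_a\qquad(a\in A).$$
So $m-n\in R_{-A}(\mathbf U')$ whenever $m\in Z$ and $m>n$. ∎

This proves the "only if" parts of Theorem A.

## 3. Blocks

In Sections 3–5, $X$ is $\ell^p$ or $c_0$, and $\mathcal A$ is admissible. The construction has two versions. The *bilateral* version is used for (a). The *cyclic* version is used for (b) and (c), and in it we assume that $\mathcal A$ is symmetric.

We recursively partition the coordinates of $X$ into sets $\Gamma_0,\Gamma_1,\dots$. The set $\Gamma_0$ consists of the first coordinate. Each later $\Gamma_j$ has the cardinality required below, contains the first coordinate not yet used, and leaves infinitely many coordinates unused.

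Let $E_j$ be the subspace of vectors supported on $\Gamma_j$, and let $X_j=E_0\oplus\dots\oplus E_j$. The coordinate projections $P_j$ onto $E_j$ and $\pi_j$ onto $X_j$ have norm one. The space $X_j$ contains the first $j+1$ unit vectors, so $\bigcup_jX_j$ is dense.

Let $T$ be the identity on $X_0$. We extend $T$ one block at a time, preserving the following property:

$(*)$ $T$ is an invertible operator on $X_j$, and $\sup_{m\in\mathbb Z}\|T^m|_{X_j}\|<\infty$. In the cyclic version, $T|_{X_j}$ has finite order.

For $u\in X_j$ we write $M(u)=\sup_{m\in\mathbb Z}\|T^mu\|$.

### The data of a block

Suppose that $T$ is defined on $X_{j-1}$. Block $j$ is specified by

- a vector $u\in X_{j-1}$;
- a normalized pattern $B\in\mathcal A$ and a point $b\in B$;
- integers $\lambda\ge1$ and $n\ge5\lambda$, and a real number $H>0$;
- in the cyclic version, an integer $N\ge(\max B+1)n$ with $T^Nu=u$.

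The *cost* of the block is
$$\eta=2nM(u)/H.$$
We attach the index $j$ to the objects of block $j$ only when necessary.

Let $G=\mathbb Z$ in the bilateral version and $G=\mathbb Z/N\mathbb Z$ in the cyclic version, with the usual distance $d$. The *centres* $cn$, $c\in B$, are at mutual distance at least $n$. For $k\in G$ define
$$
w(k)=\begin{cases}H2^{-\lambda},& d(k,nB)\le\lambda,\\ H2^{\,d(k,nB)-2\lambda},&\lambda\le d(k,nB)\le2\lambda,\\ H,& d(k,nB)\ge2\lambda,\end{cases}
\qquad
h(k)=\begin{cases}1,&d(k,bn)\le2\lambda,\\0,&\text{otherwise.}\end{cases}
$$
Call $k$ *heavy* if $w(k)=H$, and *light* otherwise. Since $n\ge5\lambda$, we have the following.

**(G1)** A light point $k$ is at distance less than $2\lambda$ from exactly one centre $cn$. We have $h(k)=1$ if and only if $c=b$.

**(G2)** The support of $h$ has $4\lambda+1\le n$ points.

**(G3)** If $h(k+1)\ne h(k)$ or $h(k-1)\neq h(k)$, then $k$ is heavy. Indeed, $d(k,bn)\in\{2\lambda,2\lambda+1\}$, and the distance from $k$ to any other centre is at least $n-2\lambda-1\ge2\lambda$.

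### Extending the operator

Index $\Gamma_j$ by $G$. Let $e_k$ be $w(k)$ times the unit vector with index $k$, so that $\|e_k\|=w(k)$. Define $S:E_j\to E_j$ and $J:E_j\to X_{j-1}$ by
$$Se_k=e_{k+1},\qquad Je_k=h(k)\,T^{k-bn}u.$$
In the cyclic version $J$ is well defined because $T^Nu=u$. The operator $J$ is bounded and has finite rank. Also $\|S^{\pm1}\|\le2$, and $\|S^m\|\le2^\lambda$ for all $m\in\mathbb Z$.

Let $\Phi$ be the automorphism of $X_j$ given by $\Phi(x+\xi)=x+J\xi+\xi$, for $x\in X_{j-1}$ and $\xi\in E_j$. Set
$$T|_{X_j}=\Phi\,(T|_{X_{j-1}}\oplus S)\,\Phi^{-1}.$$
This extends $T$ and preserves $(*)$. For every $m\in\mathbb Z$,
$$T^m(x+\xi)=(T^mx+L_m\xi)+S^m\xi,\qquad\text{where } L_m=JS^m-T^mJ:E_j\to X_{j-1}.\tag{1}$$

Explicitly, $L_me_k=(h(k+m)-h(k))\,T^{k+m-bn}u$. By (G2), at most $2n$ of these vectors are nonzero. So for $\xi=\sum_k\xi(k)e_k$,
$$\|L_m\xi\|\le\eta\,\max\{H|\xi(k)|:\ h(k+m)\ne h(k)\},\tag{2}$$
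where an empty maximum is $0$. In particular, (G3) gives $\|L_{\pm1}\|\le\eta$.

The *distinguished vector* of the block is $z=\Phi e_0$. Its orbit is
$$T^tz=e_t+h(t)\,T^{t-bn}u\qquad(t\in\mathbb Z).\tag{3}$$

We will add infinitely many blocks, with
$$\sum_{j\ge1}\eta_j\le\tfrac14.\tag{4}$$
For $x\in\bigcup_jX_j$, formula (1) gives
$$T^{\pm1}x=\Big(P_0x+\sum_{j\ge1}S_j^{\pm1}P_jx\Big)+\sum_{j\ge1}L_{j,\pm1}P_jx.$$
This vector has norm at most $(2+\frac14)\|x\|$. Thus $T$ extends to an invertible operator on $X$. In the cyclic version its periodic points are dense, by $(*)$.

## 4. Excluding a pattern

Let $A$ be a normalized pattern. A block *screens* $A$ if, whenever $k\in G$ and $m\ge1$ are such that all the points $k+am$ $(a\in A)$ are light, $h$ takes the same value at all of these points.

**Lemma 3.** *Let $A\notin\mathcal A$ be normalized, with $\max A\le D$. Suppose that a block satisfies $n\ge8D\lambda$ and, in the cyclic version, $N\ge(2D\max B+1)n$. Then it screens $A$.*

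*Proof.* Put $a^*=\max A$. This is positive, because $\mathcal A$ contains all singletons. Suppose that all the points $k+am$ are light. In $G$, write
$$k+am=\beta(a)n+r_a,\qquad\beta(a)\in B,\quad r_a\in\mathbb Z,\quad|r_a|<2\lambda.$$
Put $\gamma(a)=\beta(a)-\beta(0)$ and $s_a=r_a-r_0$. Then $am=\gamma(a)n+s_a$ in $G$, with $|\gamma(a)|\le\max B$ and $|s_a|<4\lambda$. Eliminating $m$ gives
$$\big(a^*\gamma(a)-a\gamma(a^*)\big)n+\big(a^*s_a-as_{a^*}\big)=0\quad\text{in }G.$$

The first summand has absolute value at most $2D(\max B)n$. The second has absolute value less than $8D\lambda\le n$. In the cyclic version their sum therefore has absolute value less than $N$. So in both versions the equality holds in $\mathbb Z$. The first summand is a multiple of $n$, so it must vanish. Hence
$$\beta(a)=\beta(0)+\rho a\quad(a\in A),\qquad\text{where }\rho=\gamma(a^*)/a^*.$$

If $\rho>0$, then $A\preceq B$, which contradicts $A\notin\mathcal A$.

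In the cyclic version, $\rho<0$ would give $-A\preceq B$, which is impossible because $\mathcal A$ is symmetric. In the bilateral version, $\gamma(a^*)n=a^*m-s_{a^*}>-n$, so $\rho\ge0$.

Thus $\rho=0$. All the points $k+am$ lie near the same centre, and (G1) finishes the proof. ∎

**Lemma 4.** *Assume (4). Let $A$ be normalized with $|A|\ge2$, and suppose that every block $j>i$ screens $A$. Then for all $x\in X$, $m\ge1$ and $a\in A$,*
$$\|\pi_iT^{am}x-T^{am}\pi_ix\|\le\tfrac12\max_{c\in A}\|T^{cm}x\|.\tag{5}$$
*Consequently $A\notin\mathcal D(T)$.*

*Proof.* Fix $m$, and write $\|x\|_*=\max_{c\in A}\|T^{cm}x\|$.

Consider a block $j>i$, a vector $\xi\in E_j$, and $a\in A$. If $h(k+am)\ne h(k)$, then screening provides $c\in A$ such that $k+cm$ is heavy. Looking at that coordinate of $S^{cm}\xi$ gives $H|\xi(k)|\le\|S^{cm}\xi\|$. So by (2),
$$\|L_{j,am}\xi\|\le\eta_j\max_{c\in A}\|S_j^{cm}\xi\|.\tag{6}$$

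By continuity it suffices to prove (5) for $x\in X_r$ with $r>i$. Write $x^{(j)}=\pi_jx$. By (1),
$$S_j^{cm}P_jx=P_jT^{cm}x^{(j)},\qquad L_{j,am}P_jx=\pi_{j-1}T^{am}x^{(j)}-T^{am}x^{(j-1)}.$$
Hence (6) gives, for $i<j\le r$ and $a\in A$,
$$\|\pi_{j-1}T^{am}x^{(j)}-T^{am}x^{(j-1)}\|\le\eta_j\|x^{(j)}\|_*.\tag{7}$$

It follows that $\|x^{(j-1)}\|_*\le(1+\eta_j)\|x^{(j)}\|_*$. Since $x^{(r)}=x$, (4) gives $\|x^{(j)}\|_*\le e^{1/4}\|x\|_*\le2\|x\|_*$ for $i\le j\le r$. Applying $\pi_i$ in (7), we obtain
$$\|\pi_iT^{am}x^{(j)}-\pi_iT^{am}x^{(j-1)}\|\le2\eta_j\|x\|_*.$$
Summing over $i<j\le r$ proves (5).

Now let $v\in X_0$ be a unit vector, and let $C_i=\sup_m\|T^m|_{X_i}\|<\infty$. Suppose that $A\in\mathcal D(T)$. Then for every $\delta>0$ there are $x$ and $m\ge1$ with $\|x\|<\delta$ and $\|T^{am}x-v\|<\delta$ for all $a\in A\setminus\{0\}$. By (5),
$$1-\delta-C_i\delta\le\tfrac12(1+\delta).$$
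This is false for small $\delta$. ∎

## 5. Proof of Theorem A

Fix a dense sequence $(y_\nu)_{\nu\ge1}$ in $X$ such that $y_\nu$ is supported on the first $\nu$ coordinates. Thus $y_\nu\in X_{\nu-1}$.

Enumerate all triples $(\nu,B,b)$ with $\nu\ge1$, $B\in\mathcal A$ normalized, and $b\in B$. Begin the enumeration with a triple having $\nu=1$.

### 5.1. Parts (a) and (b)

We add blocks in stages $n=25,26,\dots$. At stage $n$, consider the first $n$ triples. For each such triple $(\nu,B,b)$ for which $y_\nu$ lies in the space already constructed, add an *ordinary block* with these values of $B,b,n$ and with
$$u=y_\nu,\qquad\lambda=\lfloor\sqrt n\rfloor,\qquad H=2n^4(1+M(y_\nu)).$$
In the cyclic version, let $N$ be a multiple of the period of $y_\nu$ with $N\ge(2n\max B+1)n$.

Each stage adds at least one block. Hence every triple is used at all sufficiently late stages. A block of stage $n$ has cost at most $n^{-3}$, so the total cost is at most $\sum_{n\ge25}n^{-2}\le\frac1{24}$. Thus (4) holds.

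**$T$ is $B$-mixing for every $B\in\mathcal A$.** We may assume that $B$ is normalized. Given nonempty open sets $(U_b)_{b\in B}$, choose $y_{\nu_b}\in U_b$. For large $n$, let $z_{b,n}$ be the distinguished vector of the block of stage $n$ attached to $(\nu_b,B,b)$. By (3) and (G1), for $c\in B$,
$$\|T^{cn}z_{b,n}-\mathbf 1_{\{c=b\}}\,y_{\nu_b}\|=2n^4(1+M(y_{\nu_b}))\,2^{-\lfloor\sqrt n\rfloor}\longrightarrow0 .$$
So for all large $n$ we have $T^{cn}\sum_bz_{b,n}\in U_c$ for every $c\in B$.

Taking $B=\{0,1\}$ shows that $T$ is mixing. In the cyclic version $T$ is therefore chaotic.

**No other pattern lies in $\mathcal D(T)$.** Let $A\notin\mathcal A$ be normalized. By Lemma 3 with $D=\max A$, every ordinary block of a stage $n\ge64D^2$ screens $A$. Only finitely many blocks belong to earlier stages. Lemma 4 gives $A\notin\mathcal D(T)$.

This proves (a) and (b).

### 5.2. Part (c)

Let $\mathcal A$ be admissible, symmetric and defined by the finite set $\mathcal F$. We may assume that the members of $\mathcal F$ are normalized and contained in $[0,D]$, for some integer $D\ge1$. Put $C=8D(2D+1)$.

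Let $\nu(i)$ be one plus the exponent of $2$ in $i$. Then $\nu(i)\le i$, and any $2^\nu$ consecutive positive integers include an $i$ with $\nu(i)=\nu$.

Run the cyclic construction of Section 5.1, but add one *special block* at the end of each stage. Let $z_i$ be the distinguished vector of the $i$-th special block, and put $x_0=0$ and $x_i=z_1+\dots+z_i$. The data of the $i$-th special block are
$$u_i=y_{\nu(i)}-x_{i-1},\qquad B=\{0,1\},\qquad b=1,$$
$$n_i=8D\lambda_i,\qquad N_i=(2D+1)n_i=C\lambda_i,\qquad H_i=2^{i+4}n_i(1+M(u_i)).$$
The vector $u_i$ lies in the space already constructed, since $\nu(i)\le i$. We choose $\lambda_i$ to be a multiple of the order of $T$ on that space and, if $i>1$, a multiple of $N_{i-1}$. We take it so large that $H_i2^{-\lambda_i}\le2^{-i}$. This is possible because $H_i$ is linear in $\lambda_i$.

The $i$-th special block has cost at most $2^{-i-3}$. So the total cost is at most $\frac1{24}+\frac18$, and (4) still holds. As before, $T$ is invertible, chaotic and $B$-mixing for all $B\in\mathcal A$.

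By Lemma 3, each $A\in\mathcal F$ is screened by all special blocks and by all but finitely many ordinary blocks. By Lemma 4, no member of $\mathcal F$ lies in $\mathcal D(T)$. Since $\mathcal D(T)$ is admissible, it follows that $\mathcal D(T)=\mathcal A$.

It remains to prove frequent hypercyclicity. The argument follows the idea of the periodic point criterion in [GMM]. By (3), and because $T^{n_i}u_i=u_i$,
$$\|T^tz_i\|\le2^{-i}\qquad\text{if }t\bmod N_i\in[0,\lambda_i),\tag{8}$$
$$\|T^tx_i-T^ty_{\nu(i)}\|\le2^{-i}\qquad\text{if }t\bmod N_i\in[n_i,n_i+\lambda_i).\tag{9}$$
By (8) with $t=0$, the series $x=\sum_iz_i$ converges. We show that $x$ is frequently hypercyclic.

Fix $\nu$. Let $q$ be the period of $y_\nu$, and put $g=2^\nu$. For a large integer $Q$, define $r$ by $N_r\le Q<N_{r+1}$, and choose $i\in(r-g,r]$ with $\nu(i)=\nu$. Let $\Omega$ be the set of integers $t\ge0$ such that
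$$q\mid t,\qquad t\bmod N_i\in[n_i,n_i+\lambda_i),\qquad t\bmod N_s\in[0,\lambda_s)\quad(i<s\le r).$$
We have $q\mid\lambda_i$ and $N_{s-1}\mid\lambda_s$. So $\Omega$ is $N_r$-periodic, and its density is
$$q^{-1}C^{-(r-i+1)}\ge q^{-1}C^{-g}.$$

Put $Q'=\min(Q,\lambda_{r+1})$. Then $Q'\ge N_r$ and $Q'\ge Q/C$. Hence
$$|\Omega\cap[0,Q')|\ge\frac{Q'}{2qC^g}\ge\frac{Q}{2qC^{g+1}}.$$

Let $t\in\Omega\cap[0,Q')$. Then (8) applies to $z_s$ for every $s>i$; for $s>r$ this is because $t<\lambda_{r+1}\le\lambda_s$. Together with (9) and $T^ty_\nu=y_\nu$, this gives
$$\|T^tx-y_\nu\|\le\sum_{s\ge i}2^{-s}\le2^{g-r}.$$
As $Q\to\infty$ we have $r\to\infty$. So the orbit of $x$ visits every neighbourhood of $y_\nu$ with lower density at least $1/(2qC^{g+1})$. Since $(y_\nu)$ is dense, $x$ is frequently hypercyclic. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

Let $x$ be a frequently hypercyclic vector for $T$. Let $\theta>0$ be the lower density of
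$$E=\{s\ge0:\ \|T^sx\|<1\},$$
and fix an integer $r>1/\theta$.

For $b\in A$, let $R_A(b;V,W)$ denote $R_A(\mathbf U)$ with $U_b=V$ and $U_a=W$ for $a\ne b$. Say that $b$ is *free in $A$* if $R_A(b;V,W)\ne\emptyset$ for every nonempty open $V$ and every open neighbourhood $W$ of $0$. Freeness is invariant under translation. By Lemma 2 it is also invariant under reflection.

**Step 1.** *In any set of $r+1$ integers, the smallest element is free in some three-point subset containing it. The same holds for the largest element.*

By translation and reflection, it suffices to treat the element $0$ of a set $\{0<d_1<\dots<d_r\}$. Fix $k\ge1$. Let $V_k$ and $W_k$ be the open balls of radius $1/k$ about $x$ and $0$, respectively. Put
$$\varepsilon=k^{-1}\max(1,\|T\|)^{-d_r}.$$
Choose $t$ such that $y=\varepsilon T^tx$ lies in $V_k$, and let
$$Z_i=\{n\ge1:\ T^{d_in}y\in W_k\}\qquad(1\le i\le r).$$

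If $s\in E$ and $s>t$, then $n=\lceil(s-t)/d_i\rceil$ belongs to $Z_i$. Indeed,
$$T^{d_in}y=\varepsilon\,T^{t+d_in-s}\,T^sx\qquad\text{and}\qquad 0\le t+d_in-s<d_i.$$
The map $s\mapsto n$ sends $E\cap(t,t+d_iQ]$ into $[1,Q]$, and it is at most $d_i$-to-one. So each $Z_i$ has lower density at least $\theta$.

Since $r\theta>1$, two of these sets, say $Z_i$ and $Z_j$, intersect. Then $R_A(0;V_k,W_k)\ne\emptyset$ for $A=\{0,d_i,d_j\}$.

One and the same triple $A$ occurs for infinitely many $k$. Given $V$ and $W$, choose $m$ with $T^mx\in V$. For large $k$ we have $T^mV_k\subseteq V$ and $T^mW_k\subseteq W$, and hence $R_A(0;V_k,W_k)\subseteq R_A(0;V,W)$. So $0$ is free in $A$.

**Step 2.** *There is $K$ such that every set of $K$ integers contains a triple in which both endpoints are free.*

Colour each triple with one of four colours, according to whether its minimum is free in it and whether its maximum is free in it. By Ramsey's theorem, there is $K$ such that every set of $K$ integers has a subset of size $r+1$ all of whose triples have the same colour. By Step 1, this colour must be "both free".

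**Step 3.** *If both endpoints of a triple $A$ are free, then $A\in\mathcal D(T)$.*

Write $A=\{0<c<D\}$. Let $b$ be free in $A$, let $V,W$ be as above, and let $q\ge1$. Put
$$V'=T^{-Dq}V,\qquad W'=\bigcap_{i=0}^{2Dq}T^{-i}W.$$
The set $V'$ is nonempty because $T$ has dense range. By freeness and Lemma 2, $R_A(b;V',W')$ is syndetic.

Suppose that $y$ witnesses $n\in R_A(b;V',W')$, and let $0\le s\le q$. For $a\in A$,
$$T^{a(n+s)}\big(T^{Dq-bs}y\big)=T^{Dq+(a-b)s}\,T^{an}y.$$
This vector lies in $V$ if $a=b$, and in $W$ otherwise. Hence $[n,n+q]\subseteq R_A(b;V,W)$.

So $R_A(b;V,W)$ is *thickly syndetic*: for every $q$, it contains $[n,n+q]$ for a syndetic set of $n$. The intersection of a thickly syndetic set with a syndetic set is syndetic, as one sees by taking $q$ larger than the gaps of the latter.

Now let $v_0,v_c,v_D\in X$, and let $W$ be an open ball about $0$. The set $R_A(v_c+W,\,v_c+W,\,v_c+W)$ is syndetic by the multiple recurrence theorem. The sets
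$$R_A(0;\,v_0-v_c+W,\,W)\qquad\text{and}\qquad R_A(D;\,v_D-v_c+W,\,W)$$
are thickly syndetic. So the three sets have a common element $n$. The sum $y$ of the three witnessing vectors satisfies $T^{an}y\in v_a+3W$ for every $a\in A$. Hence $A\in\mathcal D(T)$.

Steps 2 and 3 prove the first assertion of Theorem C. For the second, apply the first to $\{0,\dots,K-1\}$ and use Lemma 1. ∎

## 7. The operator used in [P]

This section is independent of the rest of the paper. It refers to the arXiv text of [P].

Let $q_j=2^{6^j}$ and
$$\mathcal K=\Big\{\sum_{j\ge1}2\pi\epsilon_j/q_j:\ \epsilon_j\in\{0,1\}\Big\}.$$
The operator $T$ of [BMPS] and [P] acts on the closed span of the point evaluations $\delta_t$, $t\in \mathcal K$, in the dual of $W^{2,2}[-\pi,\pi]$. It satisfies $T\delta_t=e^{it}\delta_t$, and the map $t\mapsto\delta_t$ is norm continuous.

**Proposition 5.** *For this operator, $(T,T^2)$ is d-transitive.*

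*Proof.* Put $n_j=q_j/2+q_{j+1}/4$. Let $t\in \mathcal K$ be a finite sum. For large $j$, the points $t_j'=t+2\pi/q_j$ and $t_j''=t+2\pi/q_{j+1}$ lie in $\mathcal K$, and
$$e^{in_jt}=1,\qquad e^{in_jt_j'}=-1,\qquad e^{in_jt''_j}\to i.$$
Hence, for scalars $\alpha,\beta,\gamma$ and $a=0,1,2$,
$$T^{an_j}\big(\alpha\delta_t+\beta\delta_{t'_j}+\gamma\delta_{t''_j}\big)\longrightarrow\big(\alpha+(-1)^a\beta+i^a\gamma\big)\delta_t.$$
The Vandermonde matrix of $1,-1,i$ is invertible, so the three limits can be arbitrary multiples of $\delta_t$.

The sequence $(n_j)$ does not depend on $t$. By linearity, for any $v_0,v_1,v_2$ in the span of these $\delta_t$, there are vectors $x_j$ with $T^{an_j}x_j\to v_a$ for $a=0,1,2$. That span is dense. ∎

The faulty step is in the proof of [P, Lemma 2.6]. There, a $2\pi/q_n$-periodic function that agrees near $0$ with $2e^{ikx}-e^{2ikx}$, where $k=q_n-r$, is asserted to agree with it near every multiple of $2\pi/q_n$. For $1\le r\le n$ this fails, because the latter function is not $2\pi/q_n$-periodic. The case $r=0$, which is the one used in [BMPS], is unaffected.
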